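\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Zhat}{\widehat{\mathbf Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fin}{Fin}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\title{Virtually projective profinite groups whose torsion elements have finite centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A virtually projective profinite group whose finite subgroups are $p$-groups embeds in the free profinite product of a finite group and a free profinite group if and only if its non-trivial torsion elements have finite centralizers. For arbitrary finite subgroups, we determine which virtually projective groups act on a profinite tree with finite stabilizers, and which do so with trivial edge stabilizers.
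\end{abstract}

\section{Introduction}

In this paper the structure theorem for virtually free pro-$p$ groups with finite centralizers of torsion elements is extended to profinite groups. Recall that a profinite group is \emph{projective} if its cohomological dimension is at most $1$. Free profinite groups are projective, and projective pro-$p$ groups are free pro-$p$. Let $\C$ be a non-trivial class of finite groups closed under subgroups, quotients and extensions, for instance the class of all finite groups. We prove

\begin{theorem}\label{main}
Let $G$ be a pro-$\C$ group, of any rank, with an open normal projective subgroup $F$. Suppose that all finite subgroups of $G$ are $p$-groups for one prime $p$. Then the following are equivalent.
\begin{enumerate}
\item Every non-trivial torsion element of $G$ has finite centralizer.
\item $G$ embeds in a free pro-$\C$ product $(G/F)\amalg\Phi$ with $\Phi$ free pro-$\C$.
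\end{enumerate}
If these conditions hold and $G$ is second countable, then
\[
G\amalg\Phi_\omega\;\cong\;\Bigl(\coprod_{t\in T}G_t\Bigr)\amalg\Phi_\omega ,
\]
where $\Phi_\omega$ is free pro-$\C$ of countably infinite rank, $T$ is a profinite space, and the $G_t$ represent the conjugacy classes of maximal finite subgroups of $G$.
\end{theorem}

Herfort and Zalesskii \cite{HZ08} showed that a finitely generated virtually free pro-$p$ group satisfying (i) is a free pro-$p$ product of finite groups and a free pro-$p$ group. MacQuarrie and Zalesskii \cite{MZ} extended this to second countable pro-$p$ groups. For pro-$p$ groups of arbitrary rank the decomposition may fail, but Zalesskii \cite[Theorem 1.4]{Z19} proved the embedding (ii). This is the case of Theorem \ref{main} in which $\C$ is the class of finite $p$-groups, and it implies the two earlier results by the pro-$p$ Kurosh theorem for second countable subgroups. For profinite groups, Haran \cite{H93} treated the case $|G:F|\le2$ in the language of real projective groups. We know of no earlier result of this kind for profinite groups and larger index.

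Herfort and Zalesskii also observed that their theorem fails for the profinite group $S_3\amalg_{C_2}S_3$, in which two maximal finite subgroups overlap. If one asks for an action on a tree, such an overlap is the only obstruction.

\begin{theorem}\label{tree}
For a virtually projective profinite group $G$ the following are equivalent.
\begin{enumerate}
\item Non-trivial torsion elements have finite centralizers, and distinct maximal finite subgroups intersect trivially.
\item $G$ acts on a profinite tree with finite vertex stabilizers and trivial edge stabilizers.
\end{enumerate}
If all finite subgroups of $G$ are nilpotent, the second half of {\rm(i)} follows from the first. If $\C$ consists of soluble groups and $G$ is pro-$\C$, then {\rm(i)} is equivalent to the embedding in Theorem \ref{main} and, for second countable $G$, implies the isomorphism stated there.
\end{theorem}

Finally we drop the hypothesis on centralizers. Every virtually free pro-$p$ group acts on a pro-$p$ tree with finite stabilizers \cite{HZ13,Z19}. The profinite analogue is false, and the next theorem says exactly when it holds. For a finite subgroup $H$ let $\Sigma_H$ be the order complex of the profinite poset of finite subgroups properly containing $H$. For a non-empty set $\pi$ of primes put $R=\prod_{p\in\pi}\Z_p$ and
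\[
\Delta_H=\ker\bigl(H_0(\Sigma_H;R)\to R\bigr).
\]

\begin{theorem}\label{criterion}
Let $G$ be a pro-$\pi$ group with an open normal projective subgroup $F$. Then $G$ acts on a $\pi$-tree with finite vertex stabilizers if and only if every finite subgroup $H$ satisfies
\[
H_i(\Sigma_H;R)=0\ \text{ for } i\ge1,\quad\text{and}\quad
\Delta_H\text{ is projective over }R[[C_F(H)]].\tag{$*_H$}
\]
\end{theorem}

Section 5 shows that the natural strengthenings of the first two theorems are false. Theorem \ref{main} fails if finite $p$-groups and finite $q$-groups are both allowed, for any primes $p\ne q$, and $\Phi_\omega$ cannot be cancelled. Moreover, a virtually free profinite group with finite centralizers of torsion elements need not act on any profinite tree with finite stabilizers. We do not characterize the subgroups of $(G/F)\amalg\Phi$ when $\C$ contains insoluble groups and the torsion involves several primes.

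The proofs in \cite{HZ08,MZ,Z19} rest on Weiss' theorem on $p$-adic permutation lattices, which we do not use. We show that $\Delta_H$ is projective over $N_G(H)/H$, embed $G$ in the wreath product $F\wr(G/F)$, and lift this embedding to a group acting on a tree. The first step adapts Serre's product construction and Brown's use of the poset of finite subgroups \cite{Brown}; see \cite{CK} for related criteria for discrete groups and \cite{Sch,Sy} for profinite versions of these methods. For Theorems \ref{main} and \ref{tree} the lifting belongs to the theory of relatively projective groups. Its abelian step is due to Zalesskii \cite{Z22} and Wilkes \cite{W}, and embeddings of relatively projective groups in free products were obtained by Haran and Zalesskii \cite{HaZ} and Lopes \cite{L}. We give short direct proofs of the cases needed.

Our general references are \cite{RZ} and \cite{R}. Subgroups are closed, and maps and actions are continuous.

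\section{Preliminary results}

Fix $\pi$ and $R$ as above. The homology of a simplicial profinite space $S$ is that of the complex $R[[S_\bullet]]$, and $S$ is \emph{acyclic} if it has the homology of a point. We regard a profinite graph as a simplicial profinite space whose simplices are degenerate above dimension $1$. It is a \emph{$\pi$-tree} if it is acyclic. When $\pi$ is the set of all primes, one speaks of a \emph{profinite tree}. We shall use the following known facts.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm(\cite[Theorems 4.1.5 and 4.1.8]{R})} The fixed set of a finite $\pi$-group acting on a $\pi$-tree is a non-empty $\pi$-tree.
\item {\rm(\cite[\S2.5]{R})} Let $B$ be the free pro-$\C$ group on a profinite space $Z$, and $\pi$ the set of primes involved in $\C$. The Cayley graph, with vertex space $B$ and an edge $(b,z)\in B\times Z$ from $b$ to $bz$, is a $\pi$-tree.
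\item {\rm(\cite[\S5.6]{RZ})} If a profinite group $W$ acts on a profinite space $Y$, and the action is free or $Y$ is second countable, then $Y\to Y/W$ has a continuous section.
\item {\rm(\cite[\S7.1]{R})} In a free pro-$\C$ product $G_1\amalg G_2$, each finite subgroup is conjugate into a factor, and $G_i\cap G_j^g=1$ unless $i=j$ and $g\in G_i$.
\end{enumerate}
\end{theorem}

The next lemma allows us to make continuous equivariant choices in any rank.

\begin{lemma}\label{select}
Let a profinite group $W$ act on a profinite space $Y$ and on a finite set $I$, and let $\Omega\subseteq Y\times I$ be open and invariant. Suppose that for each $y\in Y$ there is an $i\in I$, fixed by $W_y$, with $(y,i)\in\Omega$. Call a $W$-map from an invariant subset of $Y$ to $I$ \emph{admissible} if its graph lies in $\Omega$. Then every admissible map on a closed invariant subset $Y_0$, possibly empty, extends to an admissible map on $Y$.
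\end{lemma}

\begin{proof}
Extend the given map to a continuous $f:Y\to I$. The points $y$ at which $(y,f(y))\notin\Omega$, or $f(wy)\ne wf(y)$ for some $w$, form a closed set. Its $W$-saturation is closed and misses $Y_0$. Hence $f$ is admissible on a clopen invariant neighbourhood of $Y_0$.

The same argument applies to any orbit $Wy$, with the map $wy\mapsto wi$. Cover $Y$ by finitely many of these neighbourhoods, beginning with that of $Y_0$, make them disjoint, and patch the maps.
\end{proof}

\begin{corollary}\label{free}
If $Y_0\subseteq Y$ is closed and invariant and $W$ acts freely on $Y\setminus Y_0$, then $R[[Y]]/R[[Y_0]]$ is a projective $R[[W]]$-module.
\end{corollary}

\begin{proof}
It suffices to lift homomorphisms through an epimorphism $\alpha:M'\to M$ of finite modules. A homomorphism to $M$ is a $W$-map $f:Y\to M$ vanishing on $Y_0$. Apply Lemma \ref{select} to $\Omega=\{(y,m)\mid\alpha(m)=f(y)\}$ and the zero map on $Y_0$.
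\end{proof}

From now on $G$ is a pro-$\pi$ group, $F$ is an open normal projective subgroup, $K=G/F$, and $\bar g=gF$. Since $F$ is torsion free, a finite subgroup of $G$ is the image of a homomorphic section $L\to G$ for some $L\le K$. These sections form a closed subset of $G^L$. So the finite subgroups form a profinite space, in which the set $\Fin_n$ of those of order $n$ is clopen and inclusion is a closed relation. The $m$-simplices of $\Sigma_H$ are the chains $H<H_0\le\dots\le H_m$ of finite subgroups.

For finite $H$ we have $[N_F(H),H]\le F\cap H=1$. Thus $N_F(H)=C_F(H)$, and this group embeds as an open subgroup in $W_H:=N_G(H)/H$.

Call a profinite $G$-space $Y$ \emph{proper} if $F$ acts freely on it, or equivalently if all stabilizers are finite. Write $L(y)$ for the image of $G_y$ in $K$. For each $k\in K$ the set $\{y\mid k\in L(y)\}$ is closed. Hence
\begin{equation}\label{semi}
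L(y')\le L(y)\quad\text{for all $y'$ near $y$},
\end{equation}
and $Y[n]:=\{y\mid |G_y|\ge n\}$ is closed. The map $y\mapsto G_y$ from $Y[n]\setminus Y[n+1]$ to $\Fin_n$ has closed graph, so it is continuous.

For a proper simplicial $G$-space $S$, let $S^{>H}\subseteq S^H$ consist of the simplices whose stabilizer properly contains $H$. By Corollary \ref{free},
\[
D(S,H):=R[[S^H_\bullet]]/R[[S^{>H}_\bullet]]
\]
is a complex of projective $R[[W_H]]$-modules. So is its normalization, obtained by factoring out the degenerate simplices, and the two are homotopy equivalent.

\begin{lemma}\label{nerve}
Let $S$ be a proper simplicial $G$-space such that $S^{H'}$ is acyclic for every finite $H'>H$. Then $H_*(S^{>H})\cong H_*(\Sigma_H)$ as $W_H$-modules, compatibly with the augmentations.
\end{lemma}

\begin{proof}
First let a simplicial profinite space $Y_\bullet$ map to a constant one, $Z$, with acyclic fibres. We claim that $R[[Y_\bullet]]\to R[[Z]]\to0$ is exact. The Pontryagin dual complex consists of locally constant functions. A cocycle in it is a coboundary on each fibre. Extend a primitive from a fibre to a locally constant function on the whole space. By compactness it remains a primitive over a clopen neighbourhood in $Z$. Patching over a finite clopen partition of $Z$ proves the claim.

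Now consider the bisimplicial profinite space
\[
Y_{m,n}=\{(H_0\le\dots\le H_m,\,s)\mid H<H_0,\ H_m\text{ finite},\ s\in S_n^{H_m}\}.
\]
The fibres of $Y_{m,\bullet}\to(\Sigma_H)_m$ are the acyclic spaces $S^{H_m}$. The fibre of $Y_{\bullet,n}\to S_n^{>H}$ over $s$ is the order complex of a finite poset with largest element $G_s$, so it is acyclic too. By the claim, both projections induce isomorphisms on the homology of the total complex. They are equivariant and respect augmentations.
\end{proof}

A \emph{model} is a proper simplicial $G$-space $S$ such that $S^H$ is acyclic for all finite $H$. If $V$ is a proper $G$-space in which every finite subgroup has a fixed point, then $E(V)_n=V^{n+1}$ defines a model $E(V)$.

\begin{lemma}\label{model}
There is a model whose simplices are degenerate above dimension $|K|$.
\end{lemma}

\begin{proof}
Being projective, $F$ embeds in the free pro-$\pi$ group on its underlying space. So it acts freely on a $\pi$-tree $\Gamma$. Put
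\[
S_n=\{s:G\to\Gamma_n\mid s(fx)=fs(x)\text{ for }f\in F,\ x\in G\},\qquad (gs)(x)=s(xg).
\]
Evaluation at $1$ shows that $F$ acts freely. For finite $H$, the group $F\times H$ acts freely on $G$ by left and right multiplication. Hence $S^H$ is a product of $|K|/|H|$ copies of $\Gamma$, which is acyclic by the Eilenberg--Zilber theorem. The case $H=1$ gives the bound on the dimension.
\end{proof}

\begin{proposition}\label{key}
Suppose that $(*_H)$ holds. Then $\Delta_H$ is a projective $R[[W_H]]$-module, and
\[
H^2\bigl(\Hom_{W_H}(D(S,H),M)\bigr)=0
\]
for every model $S$ and every finite $R[[W_H]]$-module $M$.
\end{proposition}

\begin{proof}
Write $W=W_H$ and $W_0=C_F(H)$. Put $(J,j)=(\Delta_H,1)$ if $\Sigma_H\ne\emptyset$, and $(J,j)=(R,0)$ otherwise. In the second case $\Delta_H=0$. In both cases $J$ has projective dimension at most $1-j$ over $R[[W_0]]$, by $(*_H)$ or because $W_0\le F$.

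By Lemma \ref{nerve} and the exact sequence of the pair $(S^H,S^{>H})$, the homology of $D(S,H)$ is $J$ in degree $j$ and zero elsewhere. Since this is a complex of projectives,
\begin{equation}\label{ext}
H^i\bigl(\Hom_W(D(S,H),M)\bigr)\cong\Ext^{i-j}_{R[[W]]}(J,M).
\end{equation}
Taking for $S$ the model of Lemma \ref{model}, we see that $J$ has finite projective dimension over $R[[W]]$.

We may assume $J\ne0$. Let $e$ be this dimension and choose a finite module $M'$ with $\Ext^e_{R[[W]]}(J,M')\ne0$. The trace $\mathrm{Coind}_{W_0}^WM'\to M'$ is surjective, and $\Ext^{e+1}_{R[[W]]}(J,-)=0$. By Shapiro's lemma, $\Ext^e_{R[[W_0]]}(J,M')$ therefore maps onto $\Ext^e_{R[[W]]}(J,M')$. Hence $e\le1-j$. Both assertions follow, the second by \eqref{ext}.
\end{proof}

Let $(\dagger)$ denote condition (i) of Theorem \ref{tree}. It passes to closed subgroups. Part (i) of the next lemma is proved by the normalizer argument used in \cite{HZ08}.

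\begin{lemma}\label{dagger}
The group $G$ satisfies $(\dagger)$ in each of the following cases.
\begin{enumerate}
\item Its finite subgroups are nilpotent and its non-trivial torsion elements have finite centralizers.
\item It acts on a $\pi$-tree with finite vertex stabilizers and trivial edge stabilizers.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that distinct maximal finite subgroups $A,B$ meet in $H\ne1$, and choose them with $|H|$ maximal. As $C_F(H)=1$, the group $N_G(H)$ lies in a maximal finite subgroup $P$. Then $P\cap A\ge N_A(H)>H$, so $P=A$. Likewise $P=B$, a contradiction.

(ii) By Theorem \ref{known}(i), a non-trivial finite subgroup $H$ fixes exactly one vertex $v$. The finite group $G_v$ then contains $C_G(H)$ and every finite subgroup containing $H$.
\end{proof}

Suppose that $(\dagger)$ holds. If $G$ has torsion, let $X$ be the set of its maximal finite subgroups, with $G$ acting by conjugation. If $G$ is torsion free, let $X=G$, with $G$ acting by left multiplication.

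\begin{lemma}\label{X}
The set $X$ is a proper profinite $G$-space whose stabilizers are the maximal finite subgroups of $G$. The module $\Delta=\ker(\Zhat[[X]]\to\Zhat)$ is projective over $\Zhat[[G]]$.
\end{lemma}

\begin{proof}
A torsion free virtually projective group is projective by Serre's theorem \cite{Se}, so we may assume that $G$ has torsion. Its non-trivial torsion elements form the closed set $Y=\{g\notin F\mid g^{|K|}=1\}$. By $(\dagger)$, generating a finite subgroup is an equivalence relation on $Y$ with quotient $X$. This relation is closed, since it says that two elements generate a subgroup of order at most $|K|$ in every finite quotient of $G$. So $X$ is a compact Hausdorff $G$-space.

Each of the finitely many sets $Y\cap gF$ maps injectively to $X$. Thus $X$ is a finite union of closed zero-dimensional subspaces, and it is profinite by the sum theorem of dimension theory. For $A\in X$ the group $N_G(A)$ is finite, hence equal to $A$. Consequently each non-trivial finite subgroup fixes exactly one point of $X$.

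Take for $\pi$ the set of all primes, and apply Lemma \ref{nerve} to $H=1$ and the constant simplicial space $X$. It gives $H_i(\Sigma_1)=0$ for $i\ge1$ and $\Delta_1\cong\Delta$. Since $\Zhat[[X]]$ is projective over $\Zhat[[F]]$ and $F$ has cohomological dimension at most $1$, the module $\Delta$ is projective over $\Zhat[[F]]$. So $(*_1)$ holds and Proposition \ref{key} applies.
\end{proof}

\section{Wreath embedding}

We shall describe homomorphisms from $G$ by cocycles on a proper $G$-space.

\begin{definition}\label{system}
A \emph{$K$-system} is a profinite group $A$ with an action $a\mapsto{}^ka$ of $K$ by automorphisms, together with subgroups $A_L\le C_A(L)$ for $L\le K$, such that
\[
A_1=A,\qquad A_L\le A_{L'}\ \text{ for }L'\le L,\qquad {}^kA_L=A_{kLk^{-1}}.
\]
A \emph{cocycle} on a non-empty proper $G$-space $V$ with values in $A$ is a map $c:V^2\to A$ such that
\[
c(u,v)c(v,w)=c(u,w),\qquad c(gu,gv)={}^{\bar g}c(u,v),\qquad c(u,v)\in A_{L(u,v)}.
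\]
\end{definition}

Fix $v_0\in V$. The first two identities show that
\[
\varphi_c:G\to A\rtimes K,\qquad \varphi_c(g)=c(v_0,gv_0)\,\bar g,
\]
is a homomorphism. Let $A\rtimes K$ act on the space $A$ by $(ak)\cdot x=a\,{}^kx$. Then
\begin{equation}\label{affine}
c(v_0,gv)=\varphi_c(g)\cdot c(v_0,v).
\end{equation}

The next lemma is a form of the Kaloujnine--Krasner embedding.

\begin{lemma}\label{wreath}
Let $A=F^K$ be the group of maps $K\to F$, with $({}^ka)(x)=a(k^{-1}x)$ and $A_L=C_A(L)$. Every non-empty proper $G$-space $V$ carries a cocycle $c$ with values in $A$ for which $\varphi_c$ is injective.
\end{lemma}

\begin{proof}
By Theorem \ref{known}(iii) there is a map $r:V\to F$ with $r(fv)=fr(v)$ for $f\in F$. Put
\[
c(u,v)(\bar g)=r(g^{-1}u)^{-1}\,r(g^{-1}v).
\]
This depends only on $\bar g$. The first two cocycle conditions are immediate, and the second implies the third. The kernel of $\varphi_c$ lies in $F$. For $f\in F$ we have $c(v_0,fv_0)(1)=r(v_0)^{-1}fr(v_0)$, so the kernel is trivial.
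\end{proof}

For a profinite group $N$, let $N_s$ be the kernel of the map onto its maximal prosoluble quotient. It is characteristic in $N$ and has trivial abelianization.

\begin{lemma}\label{cayley}
Let $\pi$ be the set of primes involved in $\C$. Let $B$ be the free pro-$\C$ group on a profinite $K$-space $Z$, and $N$ a $K$-invariant normal subgroup of $B$. Then $(B/N_s)\rtimes K$ acts on a $\pi$-tree with vertex stabilizers conjugate to $K$. If $K$ acts freely on $Z$, the edge stabilizers are trivial.
\end{lemma}

\begin{proof}
By Theorem \ref{known}(ii) the sequence
\[
0\to R[[B\times Z]]\to R[[B]]\to R\to0
\]
is exact. It stays exact on taking $N_s$-coinvariants, because $H_1(N_s,R)=0$. So the Cayley graph of $B/N_s$ with respect to $Z$ is a $\pi$-tree. An element $bk$ acts on it by $x\mapsto b\,{}^kx$ and $(x,z)\mapsto(b\,{}^kx,kz)$, which gives the stated stabilizers.
\end{proof}

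\section{Proof of the main results}

We begin with groups satisfying $(\dagger)$, and keep the space $X$ of Lemma \ref{X}. A \emph{covering} of $(G,X)$ consists of an epimorphism $G'\to G$ of profinite groups with kernel $N$, a profinite $G'$-space $X'$ on which $N$ acts freely, and an equivariant map $X'\to X$ identifying $X$ with $X'/N$. Stabilizers in $X'$ then map isomorphically onto stabilizers in $X$. The covering \emph{splits} if there are a homomorphic section $\tau:G\to G'$ and a section $s:X\to X'$ with $s(gx)=\tau(g)s(x)$. Coverings are the rigid epimorphisms of \cite{HaZ}.

\begin{proposition}\label{split}
Let $G$ satisfy $(\dagger)$. A covering of $(G,X)$ splits if its kernel is prosoluble. If all finite subgroups of $G$ are $p$-groups, then every covering splits.
\end{proposition}

\begin{proof}
Call a pair of a subgroup of $G'$ and a closed subset of $X'$ a subcovering if it is a covering under the restricted maps. By compactness, the intersection of a chain of subcoverings is a subcovering. So we may assume that $(G',X')$ is minimal, and it suffices to prove $N=1$.

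Suppose not. Choose a proper open subgroup $N_0$ of $N$, normal in $G'$ and maximal with these properties. A proper subcovering of $(G'/N_0,X'/N_0)$ pulls back to one of $(G',X')$. Thus it suffices to find a proper subcovering when $N$ is a finite minimal normal subgroup of $G'$. There are two cases.

\smallskip
1) \emph{$N$ is abelian.} The set $\mathcal S$ of continuous sections $X\to X'$ is non-empty by Theorem \ref{known}(iii). The discrete group $C(X,N)$ of continuous maps acts simply transitively on it. The group $G'$ acts on $\mathcal S$ by $(gs)(x)=g\,s(g^{-1}x)$. The stabilizers are open because $X$ is compact and $N$ is finite, and $N$ acts as the constant maps.

Hence $\mathcal S/N$ is a torsor, with $G$-action, under the $G$-module $C(X,N)/N\cong\Hom(\Delta,N)$. By Lemma \ref{X},
\[
H^1(G,\Hom(\Delta,N))=\Ext^1_{\Zhat[[G]]}(\Delta,N)=0.
\]
So some orbit $Ns$ is $G'$-invariant. The stabilizer $G''$ of $s$ is then a complement to $N$, and $(G'',s(X))$ is a proper subcovering.

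\smallskip
2) \emph{$N$ is not abelian.} By hypothesis the finite subgroups of $G$ are now $p$-groups. Put $q=p$ if $p$ divides $|N|$, and otherwise let $q$ be any prime dividing $|N|$. In either case the set $I$ of Sylow $q$-subgroups of $N$ has cardinality prime to $p$. The stabilizer of any point of $X'$ is a finite $p$-group, so it fixes a point of $I$. By Lemma \ref{select} there is a $G'$-map $f:X'\to I$.

Fix $Q\in I$. Since $N$ is transitive on $I$, the group $N_{G'}(Q)$ maps onto $G$, and $f^{-1}(Q)$ meets each fibre of $X'\to X$ in exactly one $N_N(Q)$-orbit. So $(N_{G'}(Q),f^{-1}(Q))$ is a subcovering. It is proper, because $1<Q<N$ and $N$ is minimal normal.
\end{proof}

Let $T\subseteq X$ be closed and meet each orbit exactly once. Recall that homomorphisms from the free pro-$\C$ product $\coprod_{t\in T}G_t$ to a pro-$\C$ group correspond to continuous maps on $\{(t,g)\mid t\in T,\ g\in G_t\}$ which are homomorphisms on each $G_t$. The next proof follows Iwasawa's back-and-forth method.

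\begin{proposition}\label{stable}
Let $G$ be a pro-$\C$ group satisfying $(\dagger)$ for which such a $T$ exists. Suppose that all finite subgroups of $G$ are $p$-groups or that $\C$ consists of soluble groups. Let $\Phi$ be free pro-$\C$ of infinite rank $\mathfrak m$, at least the weight of $G$. Then
\[
P_1=G\amalg\Phi\qquad\text{and}\qquad P_2=\Bigl(\coprod_{t\in T}G_t\Bigr)\amalg\Phi
\]
are isomorphic.
\end{proposition}

\begin{proof}
A \emph{matching} on a group $Q$ consists of epimorphisms $\psi_i:P_i\to Q$, for $i=1,2$, and a continuous map $\gamma:T\to Q$ such that
\[
\psi_1(g)=\gamma(t)\psi_2(g)\gamma(t)^{-1}\qquad(t\in T,\ g\in G_t).
\]

\noindent\emph{Claim. Let a matching be given on a group $Q$ with fewer than $\mathfrak m$ open normal subgroups. Suppose that one $\psi_i$ factors as epimorphisms $P_i\xrightarrow{\psi_i'}Q'\to Q$, where $N=\ker(Q'\to Q)$ is finite. Then $\psi_i'$ is part of a matching on $Q'$ lifting the given one.}

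\smallskip
Choose a continuous section $Q\to Q'$ sending $1$ to $1$, and use it to lift $\gamma$ to $\tilde\gamma:T\to Q'$. We first define the missing homomorphism on $\Phi$. Lift the images of a basis converging to $1$ by the section. Fewer than $\mathfrak m$ basis elements have non-trivial image in $Q$, so we can change the lifts of finitely many of the others to generators of $N$. This ensures that the missing homomorphism will be onto. It remains to define it on the other free factor.

If $i=1$, put $\gamma'=\tilde\gamma$ and $\psi_2'(g)=\gamma'(t)^{-1}\psi_1'(g)\gamma'(t)$ for $g\in G_t$.

If $i=2$, form $G'=G\times_QQ'$ by means of $\psi_1$, and define
\[
j_t:G_t\to G',\qquad j_t(g)=\bigl(g,\ \tilde\gamma(t)\psi_2'(g)\tilde\gamma(t)^{-1}\bigr).
\]
Let $X'$ be the quotient of $G'\times T$ by the closed equivalence relation $(y,t)\sim(yj_t(g),t)$. Then $N$ acts freely on $X'$, and $[y,t]\mapsto yt$ identifies $X'/N$ with $X$. As the fibres are finite, $X'$ is profinite. This covering has a splitting $(\tau,s)$ by Proposition \ref{split}. Write $s(t)=n(t)[1,t]$, with $n:T\to N$ continuous. Since $\tau(G_t)$ fixes $s(t)$, we have $\tau(g)=n(t)j_t(g)n(t)^{-1}$ for $g\in G_t$. Let $\psi_1'$ on $G$ be the second coordinate of $\tau$, and put $\gamma'=n\tilde\gamma$. This proves the Claim.

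\smallskip
Each $P_i$ has at most $\mathfrak m$ open normal subgroups. List those of both groups in one sequence $(U_\lambda)_{\lambda<\mathfrak m}$, and start from the matching on $Q_0=1$. Given a matching on $Q_\lambda$, with $U_\lambda\le P_i$, apply the Claim to $Q_{\lambda+1}=P_i/(U_\lambda\cap\ker\psi_i)$. At limit ordinals take inverse limits. For $\lambda<\mathfrak m$ the group $Q_\lambda$ is finite or has at most $|\lambda|$ open normal subgroups, so the Claim always applies. At stage $\mathfrak m$ both epimorphisms are injective.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{tree}]
By Theorem \ref{known}(iv), subgroups of $K\amalg\Phi$ satisfy $(\dagger)$. In view of Lemma \ref{dagger}, it remains to assume $(\dagger)$ and to construct the tree, the embedding and the isomorphism.

Take $A=F^K$ and a cocycle $c$ on $V=X$ as in Lemma \ref{wreath}. Let $K$ act on $Z=K\times A$ through the first coordinate, and let $B$ be free pro-$\C$ on $Z$. Comparing universal properties gives $B\rtimes K\cong K\amalg\Phi$, with $\Phi$ free pro-$\C$ on the space $A$. The map $(k,a)\mapsto{}^ka$ extends to a $K$-equivariant epimorphism $B\to A$. Let $N$ be its kernel.

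Let $B'$ be either $B$ or $B/N_s$, and let $\alpha:B'\rtimes K\to A\rtimes K$ be the induced map. By \eqref{affine},
\begin{align*}
G'&=\{(g,y)\in G\times(B'\rtimes K)\mid\varphi_c(g)=\alpha(y)\},\\
X'&=\{(x,b)\in X\times B'\mid c(v_0,x)=\alpha(b)\}
\end{align*}
form a covering of $(G,X)$, with kernel $N$ or $N/N_s$ respectively. A splitting yields a homomorphism $G\to B'\rtimes K$ which lifts $\varphi_c$ and is therefore injective.

For $B'=B/N_s$ a splitting always exists by Proposition \ref{split}. Taking for $\C$ the class of all finite groups, we obtain from Lemma \ref{cayley} the action required in Theorem \ref{tree}.

If the finite subgroups of $G$ are $p$-groups, or $\C$ consists of soluble groups, then Proposition \ref{split} applies also to $B'=B$. So $G$ embeds in $K\amalg\Phi$. If in addition $G$ is second countable, then so is $X$. The set $T$ then exists by Theorem \ref{known}(iii), and Proposition \ref{stable} gives the isomorphism.
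\end{proof}

Without $(\dagger)$ the lifting must keep track of centralizers. This is the role of the subgroups $A_L$ in Definition \ref{system}.

\begin{proposition}\label{lift}
Suppose that $(*_H)$ holds for every finite $H$, and let $V$ be a proper $G$-space in which every finite subgroup has a fixed point. Let $\alpha:B\to A$ be a $K$-equivariant homomorphism of pro-$\pi$ $K$-systems, with prosoluble kernel and with $\alpha(B_L)=A_L$ for all $L$. Then every cocycle $c:V^2\to A$ lifts to a cocycle with values in $B$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to finite groups.} Give quotients of $B$ the images of the $B_L$. Consider the pairs consisting of a $K$-invariant normal subgroup $N\le\ker\alpha$ of $B$ and a lift of $c$ to $B/N$. Along a chain of such pairs the lifts have an inverse limit, which is a cocycle because $\bigcap_iB_LN_i=B_L\bigcap_iN_i$. If $N\ne1$, then $N$ has a proper open subgroup, $K$-invariant and normal in $B$, with abelian quotient. By Zorn's lemma we may therefore assume that $M=\ker\alpha$ is finite abelian. Put $M_L=M\cap B_L$.

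Choose an open $K$-invariant normal subgroup $U$ of $B$ with $M\cap U=1$ and $M\cap B_LU=M_L$ for all $L$. Then $B=A\times_{A/\alpha(U)}B/U$, and $B_L=\alpha^{-1}(A_L)\cap B_LU$. So it suffices to lift $c$ from $A/\alpha(U)$ to $B/U$, and we may assume that $B$ is finite.

\smallskip
\emph{Step 2: a cochain complex.} The group $A\rtimes K$ acts on $M$ by conjugation, and we let $G$ act through $\varphi_c$. For a finite subgroup $H$ with image $L$ in $K$, choose $u\in V^H$ and put
\[
M(H)=c(v_0,u)\cdot M_L .
\]
This is independent of $u$, since $c(u,u')\in A_L$ preserves $M_L$ for $u'\in V^H$. From the identity
\begin{equation}\label{twist}
\varphi_c(g)\,c(v_0,u)=c(v_0,gu)\,\bar g
\end{equation}
in $A\rtimes K$ we see that $gM(H)=M(gHg^{-1})$ and that $H$ acts trivially on $M(H)$. Thus $M(H)$ is a $W_H$-module. Also $M(H')\le M(H)$ for $H\le H'$.

Let $C^k$ be the group of $G$-maps $f:V^{k+1}\to M$ with $f(\sigma)\in M(G_\sigma)$ for all $\sigma$. With the usual alternating differential $\delta$, these groups form a complex. The condition $m\in M(G_\sigma)$ is open in $(\sigma,m)$ by \eqref{semi}, and it holds for $m=0$. So Lemma \ref{select} shows that such a map, given on a closed invariant subset of $V^{k+1}$, extends to an element of $C^k$.

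\smallskip
\emph{Step 3: $H^2(C^\bullet)=0$.} Let $y\in C^2$ satisfy $\delta y=0$ and vanish on $V^3[n+1]$. For $n=|K|$ the last condition is empty. By descending induction on $n$, it suffices to find $f\in C^1$ with $y=\delta f$ on $V^3[n]$.

Let $H\in\Fin_n$. The restriction of $y$ to $(V^H)^3$ is a $2$-cocycle of the complex $\Hom_{W_H}(D(E(V),H),M(H))$. By Proposition \ref{key} it equals $\delta f_H$ for an $N_G(H)$-map $f_H:(V^H)^2\to M(H)$ vanishing on pairs with stabilizer larger than $H$. Extend $f_H$ equivariantly to $G\cdot(V^H)^2$, and by zero to $V^2[n+1]$. This is well defined, because an element carrying one pair with stabilizer $H$ to another normalizes $H$. It is continuous by compactness. By Step 2 it extends further to an element $f_H\in C^1$.

The $H'\in\Fin_n$ for which $y$ and $\delta f_H$ differ somewhere on $(V^{H'})^3$ form a closed invariant set not containing $H$. Hence there are a finite partition of $\Fin_n$ into clopen invariant sets $U_i$, and cochains $f_i\in C^1$ vanishing on $V^2[n+1]$, such that $y=\delta f_i$ on $(V^H)^3$ for every $H\in U_i$.

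Define $f$ on $V^2[n]$ by $f(\sigma)=f_i(\sigma)$ if $G_\sigma\in U_i$, and by $f=0$ on $V^2[n+1]$. This map is continuous: near a point of $V^2[n+1]$ all the $f_i$ vanish, and elsewhere $\sigma\mapsto G_\sigma$ is continuous. Extend it to $f\in C^1$. For $H\in U_i$ we have $f=f_i$ on $(V^H)^2$, so $y=\delta f$ on $(V^H)^3$. On $V^3[n+1]$ both sides vanish. Thus $y=\delta f$ on $V^3[n]$.

\smallskip
\emph{Step 4: the lift.} The set of $(\sigma,b)\in V^2\times B$ with $\alpha(b)=c(\sigma)$ and $b\in B_{L(\sigma)}$ is open and invariant, where $G$ acts on $B$ through $K$. For each $\sigma$ such a $b$ exists, and it is fixed by $G_\sigma$. Lemma \ref{select} gives a lift $\tilde c:V^2\to B$ satisfying the last two cocycle conditions. Put
\begin{align*}
z(u,v,w)&=\tilde c(u,v)\tilde c(v,w)\tilde c(u,w)^{-1}\in M_{L(u,v,w)},\\
y(u,v,w)&=c(v_0,u)\cdot z(u,v,w).
\end{align*}
By \eqref{twist}, $y\in C^2$. Expanding $\tilde c(u,v)\tilde c(v,w)\tilde c(w,x)$ in two ways gives, in additive notation,
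\[
z(u,v,w)+z(u,w,x)=c(u,v)\cdot z(v,w,x)+z(u,v,x).
\]
Applying $c(v_0,u)$, we get $\delta y=0$. So $y=\delta f$ with $f\in C^1$, by Step 3.

Put $a(u,v)=c(v_0,u)^{-1}\cdot f(u,v)\in M_{L(u,v)}$. Then $a(gu,gv)={}^{\bar g}a(u,v)$, and
\[
z(u,v,w)=a(u,v)+c(u,v)\cdot a(v,w)-a(u,w).
\]
Hence $(u,v)\mapsto a(u,v)^{-1}\tilde c(u,v)$ is a cocycle lifting $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $G$ act on a $\pi$-tree $\Gamma$ with finite vertex stabilizers. By Theorem \ref{known}(i), $\Gamma$ is a model, so $H_*(\Sigma_H)\cong H_*(\Gamma^{>H})$ by Lemma \ref{nerve}. A subgraph of a $\pi$-tree has no homology in positive degrees. If $\Sigma_H$ is empty, then $\Delta_H=0$. Otherwise the normalization $D_1\to D_0$ of $D(\Gamma,H)$ gives an exact sequence
\[
0\to\Delta_H\to D_1\to D_0\to0 .
\]
As $D_0$ and $D_1$ are projective, $\Delta_H$ is projective over $R[[W_H]]$, hence over $R[[C_F(H)]]$.

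Conversely, suppose that $(*_H)$ holds for all finite $H$. Let $V$ be the vertex space of the model in Lemma \ref{model}, and take $A$ and $c$ from Lemma \ref{wreath}. Let $B$ be the free pro-$\pi$ group on the $K$-space $Z=A$, and let $B_L$ be generated by $Z^L$. Then $B$ is a $K$-system, and the natural epimorphism $B\to A$ maps $B_L$ onto $A_L$. Let $N$ be its kernel.

By Proposition \ref{lift}, $c$ lifts to a cocycle $c'$ with values in $B/N_s$. The homomorphism $\varphi_{c'}:G\to(B/N_s)\rtimes K$ lifts $\varphi_c$, so it is injective. Lemma \ref{cayley} provides the tree.
\end{proof}

\section{Examples}

The first example shows that Theorem \ref{main} does not extend to any pair of primes. It is an instance of the restrictions on prosoluble subgroups of free profinite products found by Pop \cite{Pop}.

\begin{lemma}\label{twoprimes}
Let $p\ne q$ be primes, and let $G$ be the free prosoluble product of cyclic groups $\langle a\rangle$ and $\langle b\rangle$ of orders $p^2$ and $q^2$. Then $G$ is virtually projective and satisfies $(\dagger)$. It does not embed in a free profinite product $P=L\amalg\Phi$ with $L$ finite and $\Phi$ free.
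\end{lemma}

\begin{proof}
The kernel of $G\to\langle a\rangle\times\langle b\rangle$ is free prosoluble. By Theorem \ref{known}(iv), $(\dagger)$ holds and $\langle a\rangle$, $\langle b\rangle$ are maximal finite subgroups.

Suppose that $G\le P$. Then $a$ and $b$ fix points $v$ and $w$ of $P/L$. We have $G_v=\langle a\rangle$ and $G_w=\langle b\rangle$, so $w\notin Gv$. Since stabilizers are finite, there is an open subgroup $U\ge G$ of $P$ with $U_v=G_v$, $U_w=G_w$ and $w\notin Uv$. By the Kurosh theorem for open subgroups \cite[Theorem 9.1.9]{RZ}, $U$ is the free product of a free group and one stabilizer from each $U$-orbit in $P/L$.

By Dirichlet's theorem there is a prime $r$ with $2p^2\mid r-1$ and $2q^2\mid r+1$. The group $\mathrm{PSL}_2(r)$ has elements of orders $p^2$ and $q^2$, so some homomorphism $U\to\mathrm{PSL}_2(r)$ is injective on $\langle a\rangle$ and on $\langle b\rangle$. By Dickson's classification, a proper subgroup of $\mathrm{PSL}_2(r)$ lies in a group of order $r(r-1)/2$ or in a dihedral group of order $r\pm1$, or is isomorphic to $A_4$, $S_4$ or $A_5$. None of these has elements of both orders. So the prosoluble group $G$ maps onto a non-abelian simple group, a contradiction.
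\end{proof}

The second example is another completion of the amalgam considered in \cite{HZ08}.

\begin{lemma}\label{notree}
Let $G$ be the pro-$\{2,3\}$ completion of $S_3*_{C_2}S_3$. Then $G$ is virtually projective and its non-trivial torsion elements have finite centralizers. It acts on no profinite tree with finite vertex stabilizers.
\end{lemma}

\begin{proof}
Let $F$ be the kernel of the map $G\to S_3$ which is the identity on both factors. It is free pro-$\{2,3\}$. It acts freely on the standard $\{2,3\}$-tree $S$ of the amalgam \cite[Chapter 6]{R}, and $S/F$ has two vertices and three edges.

Let $H\ne1$ be a finite subgroup. By Theorem \ref{known}(i), $S^H$ is non-empty and connected. If $|H|>2$, it has no edges and is a single vertex. If $|H|=2$, then $H$ fixes exactly one of the three edges at each fixed vertex. So $S^H$ is the product of an edge and a profinite space, and by connectedness it is a single edge. In both cases $C_G(H)$ fixes a vertex and is finite.

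Now let $\pi$ be the set of all primes. The sets $S^H$ just found are acyclic over $\Zhat$, and $S^{>1}=S$. By Lemma \ref{nerve}, $H_1(\Sigma_1;\Zhat)\cong H_1(S;\Zhat)$. Since the order of $F$ is prime to $5$, taking $F$-coinvariants is exact on pro-$5$ modules. Hence
\[
H_1(S;\Z_5)_F\cong H_1(S/F;\Z_5)\cong\Z_5^2 .
\]
So $(*_1)$ fails, and Theorem \ref{criterion} applies.
\end{proof}

\begin{remark}
Both examples can be made virtually free profinite by passing to the free profinite product $G\amalg\Phi_\omega$. By Theorem \ref{known}(iv), this preserves the conditions on finite subgroups and centralizers. By the Kurosh theorem, the kernel of $G\amalg\Phi_\omega\to G/F$ is isomorphic to $F\amalg\Phi_\omega$, which is free by Theorem \ref{main} applied to $F$.
\end{remark}

\begin{remark}
The group $\Z_3\rtimes C_2$, with $C_2$ acting by inversion, satisfies the conditions of Theorem \ref{main}. It is infinite of order prime to $5$, so it is not a free profinite product of finite groups and a free profinite group. Thus $\Phi_\omega$ cannot be cancelled.

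In $\Z_5\times(\Z_3\rtimes C_2)$ no $\Sigma_H$ has homology in positive degrees. However, $\Z_5$ acts trivially on the non-zero $5$-part of $\Delta_1$, which is therefore not projective. So the second half of $(*_H)$ does not follow from the first.
\end{remark}

\end{document}
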